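\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{The effective dimension of the NPMLE at every mixing distribution in Gaussian/Poisson mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
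We determine the risk of the nonparametric maximum likelihood estimator (NPMLE) at every mixing distribution, for Gaussian and Poisson mixtures with a bounded parameter space in any dimension $d$. Let $k_n$ be the least number of components needed to approximate the true density within $1/n$ in chi-square divergence. We show nonasymptotically that the likelihood ratio statistic and $n$ times the chi-square error both have order $k_n$. Hence the risk is $O(J/n)$ at $J$-component mixtures, and the NPMLE itself misses the parametric rate at every mixing distribution that is not finitely discrete. Both statistics are asymptotic to $2k_n$ for such distributions on an interval. They are asymptotic to $(\log n/\log\log n)^d/d!$ whenever the mixing distribution has an absolutely continuous component.
\end{abstract}

\section{Introduction}

The nonparametric maximum likelihood estimator (NPMLE) fits a mixture without being told how many components to use. Its accuracy nevertheless depends on the complexity of the true mixing distribution. We identify this dependence, with matching upper and lower bounds, for Gaussian and Poisson mixtures whose parameters lie in a known bounded set.

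Let $\{p_\theta:\theta\in\Theta\}$, $\Theta\subseteq\bR^d$, be densities with respect to a measure $\mu$. Write $\cG$ for the probability measures on $\Theta$, and $\cG_k$ for those with at most $k$ support points. Put $f_g=\int p_\theta\,\dif g(\theta)$. The observations $X_1,\dots,X_n$ are i.i.d.\ from $f_0=f_{g_0}$ with $g_0\in\cG$, and $\ell_n(f)=\sum_i\log f(X_i)$. Throughout, $\hat g\in\cG$ is any estimator with
\[
\ell_n(f_{\hat g})\ge\sup_{g\in\cG}\ell_n(f_g)-1 ,
\]
so the exact NPMLE is included. We study
\[
\chi^2(f_{\hat g},f_0)=\int\frac{(f_{\hat g}-f_0)^2}{f_0}\,\dif\mu
\qquad\text{and}\qquad
L_n=2\sup_{g\in\cG}\{\ell_n(f_g)-\ell_n(f_0)\}.
\]
The squared Hellinger distance is $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2\dif\mu$.

The closest earlier work is \citet{ZV}, which extends the point-mass analysis of \citet{AGM}. For each fixed finitely discrete $g_0$, they prove that $n\chi^2(f_{\hat g},f_0)$ and $L_n$ are $O_\bP(1)$. For every other $g_0$, they prove that $L_n\to\infty$ and that \emph{some} distribution of high likelihood misses the parametric rate. They leave open whether the NPMLE itself misses it, how fast $L_n$ diverges, and what holds at finite $n$.

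A second line of work concerns the worst case over $g_0$; see \citet{SG} for Gaussian and \citet{JanaPW} for Poisson mixtures. For univariate Gaussian mixtures with bounded means, \citet{CW} showed that the minimax $H^2$ risk has order $\log n/(n\log\log n)$. \citet{HM} established minimax optimality of the univariate Gaussian NPMLE. In dimension $d$, \citet{WL} obtained the sharp rate $(\log n)^d/n$ for sub-Gaussian mixing distributions, and the same upper bound for the NPMLE constrained to a cube. \citet{Jiang} gave the bound $(\log n)^{d+1}/(n(\log\log n)^d)$ in the constrained case.

Finite mixtures enter both lines of work as approximations, and \citet{MWY} quantify how many components are needed in the worst case. \citet{HSW} show that the Gaussian NPMLE on a cube has $O_\bP((\log n/\log\log n)^d)$ atoms, and $O_\bP(1)$ atoms when $g_0$ is finitely discrete.

We show that the number of components needed to approximate the \emph{given} density $f_0$ determines both the risk and the likelihood ratio statistic. This answers the three questions above, and gives the sharp worst-case rate of the constrained NPMLE in every dimension. In two broad cases we also find the exact constant.

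\section{Effective dimension in Gaussian/Poisson mixture models}

We work in the model of \citet{ZV}.

\begin{itemize}
\item[(GP)] For some $b\in\{0,\dots,d\}$, the coordinates of $X\sim p_\theta$ are independent, with $X_l\sim N(\theta_l,1)$ for $l\le b$ and $X_l\sim\mathrm{Poisson}(\theta_l)$ for $l>b$. The Borel set $\Theta\subseteq\bR^b\times(0,\infty)^{d-b}$ is bounded, and $\mu$ is the product of Lebesgue and counting measures.
\end{itemize}

After translating the Gaussian coordinates, we can choose $M\ge1$ such that
\begin{equation}\label{eq:M}
\Theta\subseteq[0,M]^d,\qquad g_0\{\theta:\theta_l\ge1/M\text{ for all }l>b\}\ge1/M .
\end{equation}
Positive constants $c,C$, and those implied by $\asymp$, depend only on $d$ and $M$, and may change between occurrences. A single $M$ serves all $g_0\in\cG$ if $b=d$, or if the Poisson means in $\Theta$ are bounded away from zero. We call this the \emph{uniform case}.

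Define the approximation errors and the \emph{effective dimension} by
\[
\eps_k=\inf_{g\in\cG_k}\chi(f_g,f_0),\qquad k_n=k_n(g_0)=\min\{k\ge1:\ n\eps_k^2\le1\}.
\]

\begin{theorem}\label{thm:main}
Assume (GP). The following hold for every $g_0\in\cG$ and $n\ge1$.
\begin{enumerate}
\item The likelihood satisfies
\[
\bE\sup_{g\in\cG}\big\{\ell_n(f_g)-\ell_n(f_0)+c\,n\chi^2(f_g,f_0)\big\}\le Ck_n .
\]
\item For every $\delta>0$,
\[
\bP(L_n\le ck_n)\le\frac C{k_n},\qquad
\bP\big(n\chi^2(f_{\hat g},f_0)\le\delta k_n\big)\le C\Big(\delta+\frac1{k_n}\Big).
\]
\end{enumerate}
Moreover,
\begin{equation}\label{eq:oracle}
1+n\,\bE\chi^2(f_{\hat g},f_0)\ \asymp\ 1+\bE L_n\ \asymp\ k_n\ \asymp\ \min_{k\ge1}\{k+n\eps_k^2\}.
\end{equation}
\end{theorem}

\begin{remark}[A two-sided oracle inequality]
The last expression in \eqref{eq:oracle} is $n$ times the usual trade-off between approximation error and a variance of $k/n$ for a $k$-component fit. Up to an additive $1/n$, the NPMLE does neither worse nor better than this trade-off.
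\end{remark}

\begin{remark}[Hellinger loss]
Lemma~\ref{lem:tail} shows that $\chi^2(f_g,f_0)\asymp H^2(f_g,f_0)$ for all $g\in\cG$, so the theorem also holds for Hellinger loss. For Gaussian mixtures this equivalence is Theorem~21 of \citet{JiaPW}. The lemma covers Poisson coordinates as well.
\end{remark}

\subsection{A key proposition in moment theory}

Write $\|\cdot\|$ for the norm of $L_2(f_0\dif\mu)$. For a finite signed measure $\nu$ on $\Theta$, put $u_\nu=f_\nu/f_0$, so that $\|u_{g-g_0}\|=\chi(f_g,f_0)$. If $g_1\in\cG_k$, then every difference $g-g_1$ with $g\in\cG$ is nonnegative outside $k$ points. This sign constraint leaves only $O(k)$ degrees of freedom. In the statement below, $\varphi_\alpha$, $\alpha\in\bN^d$, are the Hermite-type functions of Lemma~\ref{lem:exp}.

\begin{proposition}\label{pro:key}
Let $Z\subseteq\Theta$ have at most $k$ points, $k\ge1$. There are a subspace $V\subseteq L_2(f_0\dif\mu)$ of dimension at most $Ck$ and numbers $\beta_\alpha\ge0$ with $\sum_\alpha\beta_\alpha\|\varphi_\alpha\|\le(2k)^{-4}$ such that the following holds. If $\nu$ is nonnegative on $\Theta\setminus Z$, then
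\[
u_\nu=v+\sum_\alpha b_\alpha\varphi_\alpha\qquad\text{with } v\in V\text{ and } |b_\alpha|\le\beta_\alpha\|u_\nu\| .
\]
\end{proposition}

The moment comparison lemma of \citet{ZV}, related to one of \citet{WY}, controls all moments by those of order at most $2k$. There are about $k^d$ of these. To reduce $k^d$ to $k$, we use the fact that the moment matrix of $\nu$ is positive semidefinite on a subspace of codimension $O(k)$, and we count dimensions by a trace bound.

The proposition also drives the lower bound. It implies $\eps_{Ak}\le k^{-4}\eps_k$ for a constant $A$. With this regularity, a linear programming argument finds a regular submodel of dimension $ck_n$ next to $g_0$.

\subsection{Statistical consequences}

\begin{corollary}\label{cor:dich}
Assume (GP).
\begin{enumerate}
\item If $g_0\in\cG_J$, then for all $n\ge1$ and $t\ge0$,
\[
\bE\sup\big\{\chi^2(f_g,f_0):\ g\in\cG,\ \ell_n(f_g)\ge\ell_n(f_0)-t\big\}\le C\,\frac{J+t}n .
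\]
\item If $g_0$ is not finitely discrete, then $n\chi^2(f_{\hat g},f_0)\to\infty$ in probability.
\item For every $g_0$ and $n\ge3$, $\ \bE\chi^2(f_{\hat g},f_0)\le Cn^{-1}(\log n/\log\log n)^d$.
\end{enumerate}
\end{corollary}

The first two parts strengthen the two parts of Theorem~2.1 in \citet{ZV}. In the uniform case, part~1 requires no separation of the atoms and no lower bound on their weights. Its dependence on $J$ is sharp, since $k_n=J$ for large $n$ when $g_0$ has exactly $J$ atoms. \citet{Doss} obtained parametric Gaussian rates for fixed $J$ with other estimators. For $d\ge2$ we know of no earlier bound for the NPMLE that is linear in $J$ and free of logarithms.

The order $k_n/n$ cannot be improved by another estimator, even locally.

\begin{corollary}\label{cor:local}
Assume (GP) in the uniform case, and let $\mathcal N=\{g\in\cG:\chi^2(f_g,f_0)\le k_n/n\}$. If $k_n\ge C$, then
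\[
c\,\frac{k_n}n\le\inf_{\tilde f}\sup_{g\in\mathcal N}\bE_gH^2(\tilde f,f_g)\le\sup_{g\in\mathcal N}\bE_g\chi^2(f_{\hat g},f_g)\le C\,\frac{k_n}n ,
\]
where the infimum is over all density estimators and $\bE_g$ refers to sampling from $f_g$.
\end{corollary}

Together with Theorem~\ref{thm:sharp} below, this shows that Corollary~\ref{cor:dich}(3) is the minimax rate in the uniform case whenever $\Theta$ has positive Lebesgue measure.

\section{Exact divergence rate of the likelihood ratio statistic}

For finitely discrete $g_0$, the limit law of $L_n$ is given by \citet{ZV}. For all other $g_0$, Theorem~\ref{thm:main} shows that $L_n$ diverges at rate $k_n$. The next result identifies the constant.

\begin{theorem}\label{thm:sharp}
Assume (GP), fix $g_0$, and suppose that one of the following holds.
\begin{enumerate}
\item $g_0$ is not singular with respect to Lebesgue measure on $\bR^d$, and $D_n=\dfrac1{d!}\Big(\dfrac{\log n}{\log\log n}\Big)^d$.
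\item $d=1$, $\Theta$ is an interval, $g_0$ is not finitely discrete, and $D_n=2k_n$.
\end{enumerate}
Then
\[
\frac{L_n}{D_n}\to1\qquad\text{and}\qquad\frac{n\chi^2(f_{\hat g},f_0)}{D_n}\to1\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}[Degrees of freedom]
In part~2, each effective component contributes two degrees of freedom, as a location and a weight would in a regular model. In part~1, the answer depends neither on $\Theta$, nor on $g_0$, nor on which coordinates are Gaussian.
\end{remark}

\begin{remark}[Slow divergence]
If $g_0=\sum_{j\ge1}w_j\delta_{z_j}$, moving the tail mass to $z_1$ and using \eqref{eq:crude} gives $\eps_k\le C\sum_{j>k}w_j$. The divergence can therefore be arbitrarily slow.
\end{remark}

\section{Summary and discussion}

On a bounded parameter space, the single quantity $k_n(g_0)$ gives the order of the risk of the NPMLE and of the likelihood ratio statistic at every $g_0$. In the uniform case it also gives the local minimax risk.

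Some questions remain. For singular $g_0$ in dimension $d\ge2$, we obtain the order of $L_n$ and $n\chi^2(f_{\hat g},f_0)$ but not their constants. We do not know whether their ratio always tends to one when $k_n\to\infty$. We have not determined the fluctuations of $L_n$ in Theorem~\ref{thm:sharp}. Finally, Theorem~\ref{thm:main} fails for unbounded $\Theta$ even at a point mass \citep{ZV}, so that setting needs a different notion of dimension.

\begin{thebibliography}{99}\small
\bibitem[Aza\"is et al.(2009)]{AGM} Aza\"is, J.-M., Gassiat, E. and Mercadier, C. (2009). The likelihood ratio test for general mixture models with or without structural parameter. \emph{ESAIM Probab. Stat.} 13.
\bibitem[Bousquet(2002)]{Bou} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math.} 334.
\bibitem[Brudnyi and Ganzburg(1973)]{BG} Brudnyi, Yu. and Ganzburg, M. (1973). On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR Izv.} 7.
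\bibitem[Cai et al.(2015)]{Cai} Cai, J.-F., Qu, X., Xu, W. and Ye, G.-B. (2015). Robust recovery of complex exponential signals from random Gaussian projections via low rank Hankel matrix reconstruction. arXiv:1503.02893.
\bibitem[Chen and Wu(2026)]{CW} Chen, J. and Wu, Y. (2026). Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\bibitem[Doss et al.(2023)]{Doss} Doss, N., Wu, Y., Yang, P. and Zhou, H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51.
\bibitem[Ewald et al.(1970)]{ELR} Ewald, G., Larman, D. and Rogers, C. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. \emph{Mathematika} 17.
\bibitem[Han et al.(2026)]{HSW} Han, Y., Shen, Y. and Wu, Y. (2026). Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566.
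\bibitem[Hundrieser and Manole(2026)]{HM} Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
\bibitem[Jana et al.(2025)]{JanaPW} Jana, S., Polyanskiy, Y. and Wu, Y. (2025). Optimal empirical Bayes estimation for the Poisson model via minimum-distance methods. \emph{Inf. Inference}.
\bibitem[Jia et al.(2023)]{JiaPW} Jia, Z., Polyanskiy, Y. and Wu, Y. (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. arXiv:2306.12308.
\bibitem[Jiang(2026)]{Jiang} Jiang, H. (2026). Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures. arXiv:2610.01088.
\bibitem[Ledoux and Talagrand(1991)]{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\bibitem[Ma et al.(2025)]{MWY} Ma, Y., Wu, Y. and Yang, P. (2025). On the best approximation by finite Gaussian mixtures. arXiv:2404.08913.
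\bibitem[Richter(1957)]{Ric} Richter, H. (1957). Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl\"atter DGVFM} 3.
\bibitem[Saha and Guntuboyina(2020)]{SG} Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.} 48.
\bibitem[Wang and Li(2026)]{WL} Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.
\bibitem[Wu and Yang(2020)]{WY} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48.
\bibitem[Zhang and Volgushev(2026)]{ZV} Zhang, Y. and Volgushev, S. (2026). Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087.
\end{thebibliography}

\section{Supplement}

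\subsection{Notation and preliminary estimates}

Split vectors as $x=(x',x'')$ into Gaussian and Poisson parts, and let $\phi$ be the standard normal density on $\bR^b$. Write $|x|=\max_l|x_l|$, also for multi-indices. Let $l(x)$ be the first index attaining this maximum, and $\be_l$ the $l$th unit vector. For a polynomial $q$, let $|q|_1$ be the sum of the moduli of its coefficients. The symbols $\bE_0,\bP_0$ refer to one draw from $f_0$.

The set
\[
\cU=\{u_{g-g_0}:g\in\cG\}
\]
is convex and contains $0$. Its elements satisfy $u\ge-1$ and $\bE_0u=0$. By Lemma~\ref{lem:exp}, $g\mapsto u_{g-g_0}$ is weakly continuous, both pointwise and in norm. Suprema over $\cU$ can therefore be taken over countable subsets.

For a finite signed measure $\nu$, define
\[
\tilde\nu=e^{-\sum_{l>b}\theta_l}\nu,\qquad m_\alpha(\nu)=\int\theta^\alpha\dif\tilde\nu,\qquad a_\alpha(\nu)=\frac{m_\alpha(\nu)}{\sqrt{W(\alpha)}},
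\]
where, for $s\in[0,\infty)^d$,
\[
W(s)=\Lambda(s'')\prod_{l=1}^d\Gamma(s_l+1),\qquad\Lambda(s'')=\int(\theta'')^{s''}\dif\tilde g_0 .
\]
H\"older's inequality shows that $\log W$ is convex. By \eqref{eq:M}, $C^{-1-|\alpha|}\le W(\alpha)/\alpha!\le C^{1+|\alpha|}$.

\begin{lemma}\label{lem:exp}
There are functions $\varphi_\alpha,\varphi^*_\alpha$ with $\bE_0\varphi_\alpha\varphi^*_\beta=\ind_{\{\alpha=\beta\}}$ and $\|\varphi_\alpha\|+\|\varphi_\alpha^*\|\le Ce^{C\sqrt{|\alpha|}}$ such that $u_\nu=\sum_\alpha a_\alpha(\nu)\varphi_\alpha$, pointwise and in norm. In particular,
\begin{equation}\label{eq:crude}
|a_\alpha(\nu)|\le Ce^{C\sqrt{|\alpha|}}\|u_\nu\|,\qquad |a_\alpha(\nu)|\,\|\varphi_\alpha\|\le\frac{C^{1+|\alpha|}}{\sqrt{\alpha!}}\,|\nu|(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $r(x)=\phi(x')\Lambda(x'')/x''!$. Then $|\log(f_0/r)|\le C(1+|x'|)$. With $h_{\alpha'}$ the orthonormal Hermite polynomials, the functions
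\[
\varphi^*_\alpha(x)=h_{\alpha'}(x')\,\ind_{\{x''=\alpha''\}}\sqrt{\alpha''!/\Lambda(\alpha'')}
\]
are orthonormal in $L_2(r\,\dif\mu)$. The Hermite generating function gives $f_\nu=r\sum_\alpha a_\alpha(\nu)\varphi^*_\alpha$. Set $\varphi_\alpha=\varphi_\alpha^*r/f_0$. Both squared norms are at most $\int h_{\alpha'}^2e^{C(1+|x'|)}\phi\,\dif x'$. For $Y\sim N(0,1)$,
\[
\bE\,h_j(Y)^2e^{tY}=e^{t^2/2}\,\bE\,h_j(Y+t)^2=e^{t^2/2}\sum_{i\le j}\binom ji\frac{t^{2i}}{i!}\le e^{t^2/2+2|t|\sqrt j},
\]
which proves the norm bounds. The second bound in \eqref{eq:crude} follows and gives convergence in norm. The first follows from $a_\alpha(\nu)=\bE_0u_\nu\varphi_\alpha^*$.
\end{proof}

We also need a bound on posterior moments. Let $l>b$, and let $y$ be an outcome with $y_l\ge(1+|y|)/4$. By \eqref{eq:M}, $p_\theta(y)/f_0(y)\le C^{1+|y|}\theta_l^{y_l}$. For small $c$, the posterior given $y$ therefore puts mass at most $1/2$ on $\{\theta_l<c\}$. Hence
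\begin{equation}\label{eq:post}
\int\theta_l^j\,p_\theta(y)\,\dif g_0\ge c^jf_0(y),\qquad j\in\bN .
\end{equation}
Taking $y=(0,\alpha'')-j\be_l$, we obtain
\begin{equation}\label{eq:W}
W(\alpha)\ge(c|\alpha|)^j\,W(\alpha-j\be_l)\qquad\text{if }l=l(\alpha)\text{ and }1\le j\le|\alpha|/2 .
\end{equation}
For $l\le b$, inequality \eqref{eq:W} is immediate from the factorial.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item For $u\in\cU$, $\ \bE_0u^4\ind_{\{u>1\}}\le C\,\bP_0(u>1)$. Consequently $\|u\|^2\le C\,\bE_0\min(u^2,1)$, and $\chi^2(f_g,f_0)\asymp H^2(f_g,f_0)$ for $g\in\cG$.
\item For each $\delta\in(0,1]$, $\ \bE_0u^2\ind_{\{|u|>\delta\}}=o(\|u\|^2)$ as $\|u\|\to0$, uniformly over $u\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $1\le i\le|x|/2$, put $l=l(x)$ and $x^{(i)}=x-i\,\mathrm{sgn}(x_l)\be_l$. Then
\[
p_\theta(x^{(i)})=p_\theta(x)\,w_i(x)\,\tau(\theta)^i,\qquad w_i(x)\ge(|x|/2)^i,
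\]
where $\tau=1/\theta_l$ if $l>b$ and $\tau=e^{-\mathrm{sgn}(x_l)\theta_l}$ if $l\le b$. Let $\pi_g$ be the image of $p_\theta(x)\dif g/f_0(x)$ under $\tau$. By \eqref{eq:post}, there is a constant $\kappa\ge2$ with $\tau\ge1/\kappa$ and $\int t^i\dif\pi_{g_0}\le\kappa^i$. The ratio $\rho=f_g/f_0=1+u$ satisfies
\[
\rho(x)=\pi_g(\bR),\qquad\rho(x^{(i)})=\frac{\int t^i\dif\pi_g}{\int t^i\dif\pi_{g_0}},\qquad\rho(x^{(1)})\ge\kappa^{-2}\rho(x).
\]
Also $f_0(x^{(i)})\ge(|x|/2\kappa)^if_0(x)$, and $x\mapsto x^{(i)}$ is a translation on each of $2d$ pieces. Thus, for every Borel set $B$ and $R\ge2\max(\kappa,i)$,
\begin{equation}\label{eq:shift}
\bP_0(|X|>R,\ X^{(i)}\in B)\le(4d\kappa/R)\,\bP_0(B).
\end{equation}

For part 1, take $R=4d\kappa^{11}$. On $\{|x|\le R\}$, $\rho$ is bounded by a constant $T\ge2$. By \eqref{eq:shift}, $\bP_0(\rho>\kappa^2t)\le\kappa^{-10}\bP_0(\rho>t)$ for $t\ge T$. Summing over $t=\kappa^{2j}T$ gives the fourth-moment bound. The consequences follow from $u\ge-1$ and $c\min(u^2,1)\le(\sqrt{1+u}-1)^2\le u^2$.

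For part 2, we claim that there is an integer $I$ with the following property. If $u\in\cU$, $|x|\ge2I$ and $|u(x)|>\delta$, then $|u(x^{(i)})|>1/I$ for some $1\le i\le I$. Suppose not, and take a counterexample for each $I$. The measures $\pi_g$ then have mass at most $2\kappa^2$ and $i$th moments at most $2\kappa^i$ for $1\le i\le I$. Along a subsequence, $\pi_{g_0}\to\pi$ and $\pi_g\to\pi'$ weakly and in all moments. The measures $t\,\dif\pi$ and $t\,\dif\pi'$ have equal moments of geometric growth, so they coincide. Both live on $[1/\kappa,\infty)$, so $\pi=\pi'$. This contradicts $\pi(\bR)=1$ and $|\pi'(\bR)-1|\ge\delta$.

Now fix a large $R$. The class $\cU$ is equicontinuous on bounded sets, where $f_0$ is bounded below. Hence $|u|\le\delta$ on $\{|x|\le R\}$ once $\|u\|$ is small. The claim and \eqref{eq:shift} then give
\[
\bP_0(|u|>\delta)\le(4d\kappa I/R)\,\bP_0(|u|>1/I)\le(4d\kappa I^3/R)\|u\|^2 .
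\]
By part 1, $\bE_0u^2\ind_{\{|u|>\delta\}}\le C\,\bP_0(|u|>\delta)$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

The next lemma is a variant of the moment comparison inequality of \citet{ZV}.

\begin{lemma}\label{lem:div}
Let $\omega_1,\dots,\omega_d$ be monic univariate polynomials of degree at most $p$ whose complex roots have modulus at most $2M$. Then
\begin{equation}\label{eq:div}
|m_\alpha(\nu)|\le C^{|\alpha|}\Big(\max_{|\beta|\le p}|m_\beta(\nu)|+\sum_l\int|\omega_l(\theta_l)|\,\dif|\tilde\nu|\Big).
\end{equation}
If $\nu$ is nonnegative outside a set $Z$ of at most $k$ points, then
\begin{equation}\label{eq:high}
|a_\alpha(\nu)|\,\|\varphi_\alpha\|\le C^{k+|\alpha|}\sqrt{((2k)!)^d/|\alpha|!}\ \|u_\nu\| .
\end{equation}
\end{lemma}

\begin{proof}
An $i$th divided difference of $t^j$ at nodes of modulus at most $2M$ is bounded by $\binom ji(2M)^{j-i}$. Newton's interpolation formula therefore gives $t^{\alpha_l}=\omega_lq_l+r_l$ with $\deg r_l<\deg\omega_l$, where $|r_l|_1$ and the suprema of $|q_l|,|r_l|$ on $[0,M]$ are at most $C^{\alpha_l}$. By telescoping,
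\[
\Big|\theta^\alpha-\prod_lr_l(\theta_l)\Big|\le C^{|\alpha|}\sum_l|\omega_l(\theta_l)|\quad\text{on }\Theta,
\]
which proves \eqref{eq:div}. For \eqref{eq:high}, take $\omega_l(t)=\prod_{z\in Z}(t-z_l)^2$. Then
\[
\int|\omega_l|\,\dif|\tilde\nu|=\int\omega_l\,\dif\tilde\nu\le(1+M)^{2k}\max_{|\beta|\le2k}|m_\beta(\nu)|,
\]
and Lemma~\ref{lem:exp} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:key}}

Let $S=\{0,\dots,R\}^d$. Set $\psi=\log W$ on $[0,R]^d$ and $\psi=\infty$ elsewhere, and put
\[
\Delta_s(h)=\psi(s+h)+\psi(s-h)-2\psi(s)\ge0 .
\]
For $a\in\bR^S$, define the $S\times S$ matrix $\sH(a)$ by
\[
\sH(a)_{s+h,\,s-h}=e^{-\Delta_s(h)/4}a_s\qquad(s,\,s\pm h\in S).
\]
Entries whose two indices differ modulo $2$ are zero.

The next lemma uses the splitting $G=(G-QGQ)+QGQ$ familiar from low-rank matrix recovery; see \citet{Cai} for Hankel matrices. The sets $B_s$ in its proof are analogues of Macbeath regions, and Step~1 is modeled on their overlap property \citep{ELR}.

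\begin{lemma}\label{lem:hankel}
Let $P$ be an orthogonal projection of rank at most $k$ on $\bR^S$, and let $Q=I-P$. There is a subspace $E\subseteq\bR^S$ with $\dim E\le Ck$ such that every $a\in\bR^S$ lies within Euclidean distance $C\|Q\sH(a)Q\|_F$ of $E$. Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The set $B_s=\{h\in\bR^d:\Delta_s(h)\le1\}$ is bounded, convex and symmetric. For any such set $B$ and $t\ge1$,
\begin{equation}\label{eq:lattice}
\#(tB\cap\bZ^d)\le(4t+1)^d\,\#(B\cap\bZ^d).
\end{equation}
Indeed, $(4t+1)^d$ translates of $B/2$ cover $tB$, and two points of one translate differ by an element of $B$. Put $n_s=\#(B_s\cap\bZ^d)\ge1$ and $B_s'=\frac12B_s\cap\bZ^d$. Then $\#B_s'\ge9^{-d}n_s$.

\emph{Step 1: for every $p\in S$,}
\begin{equation}\label{eq:overlap}
\sum_{s\in S:\ p-s\in B_s'}\frac1{n_s}\le9^d .
\end{equation}
Let $p=s+h$ with $h\in B_s'$. The identity
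\[
\Delta_s(2h)=\Delta_{s+h}(h)+2\Delta_s(h)+\Delta_{s-h}(h)
\]
gives $h\in B_p$ and $\Delta_s(h)\le1/2$. In particular the sum has at most $n_p$ terms. For $y\in B_p$, convexity applied to $s\pm y/2=\frac12(p\pm y)+\frac12(s-h)$ gives
\[
\Delta_s(y/2)\le\tfrac12\Delta_p(y)+\Delta_s(h)\le1 .
\]
Thus $B_p\subseteq2B_s$ and $n_p\le9^dn_s$, which proves \eqref{eq:overlap}.

\emph{Step 2: a left inverse of $\sH$.} Equip $\bR^S$ with the Hilbert norm $|a|_*^2=\sum_sn_sa_s^2$, which dominates the Euclidean norm. For $t\ge1$, $\Delta_s(h)\le t$ implies $h\in tB_s$. By \eqref{eq:lattice},
\[
\|\sH(a)\|_F^2=\sum_sa_s^2\sum_{h\in\bZ^d}e^{-\Delta_s(h)/2}\le C|a|_*^2 .
\]
Let $\Pi_s$ be the symmetric matrix with entry $e^{\Delta_s(h)/4}/\#B_s'$ at $(s+h,s-h)$ for $h\in B_s'$, and zeros elsewhere. Define $\Pi(G)=(\langle\Pi_s,G\rangle)_{s\in S}$. Then $\Pi(\sH(a))=a$. The $\Pi_s$ have disjoint supports and $n_s\|\Pi_s\|_F^2\le C$, so $|\Pi(G)|_*\le C\|G\|_F$.

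\emph{Step 3: the dimension count.} The matrix $\sum_sn_s\Pi_s\Pi_s^\top$ is diagonal, and \eqref{eq:overlap} bounds its entries by $C$. Hence $\sum_sn_s\|P\Pi_s\|_F^2\le Ck$. We have
\[
\langle\Pi_s,G-QGQ\rangle=\langle P\Pi_s+Q\Pi_sP,G\rangle,\qquad\|P\Pi_s+Q\Pi_sP\|_F^2\le2\|P\Pi_s\|_F^2 .
\]
So $G\mapsto\Pi(G-QGQ)$ has squared Hilbert--Schmidt norm at most $Ck$. By Step~2, so does the operator $Ta=\Pi(\sH(a)-Q\sH(a)Q)$ on $(\bR^S,|\cdot|_*)$. Its singular value decomposition gives $T=T_1+T_2$, where $T_1$ has rank at most $Ck$ and $T_2$ has operator norm at most $1/2$. Since $a=Ta+\Pi(Q\sH(a)Q)$,
\[
a=(I-T_2)^{-1}T_1a+(I-T_2)^{-1}\Pi(Q\sH(a)Q).
\]
Take $E$ to be the range of $(I-T_2)^{-1}T_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
Let $N_0=\lceil Lk^{1/d}\rceil$ and $N_{i+1}=N_i^2$, where the large constant $L\ge4d+5$ is chosen last. We have $N_d\ge Lk$. We split the expansion of Lemma~\ref{lem:exp} according to $|\alpha|$. The constants in the bounds on $\beta_\alpha$ below do not depend on $L$.

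\emph{Low degrees.} For $|\alpha|\le N_0$, put $\varphi_\alpha$ in $V$ and set $b_\alpha=\beta_\alpha=0$. This uses at most $(3L)^dk$ dimensions.

\emph{High degrees.} For $|\alpha|>N_d$, take $b_\alpha=a_\alpha(\nu)$. Since $((2k)!)^d\le|\alpha|^{|\alpha|/2}$, inequality \eqref{eq:high} allows $\beta_\alpha\|\varphi_\alpha\|=(C/|\alpha|)^{|\alpha|/4}$.

\emph{Intermediate degrees.} Fix $N=N_i$ with $i<d$ and a coordinate $l$, and consider the block
\[
\mathcal B=\{\alpha:\ N<|\alpha|\le N^2,\ l(\alpha)=l\}.
\]
Take $R=N^2$, and write $a(\nu)=(a_s(\nu))_{s\in S}$. For $\sigma\in\{0,1\}^d$, let $y_{\theta,\sigma}\in\bR^S$ have entries $\theta^{p/2}W(p)^{-1/4}\ind_{\{p\equiv\sigma\bmod2\}}$. Then
\[
\sH(a(\nu))=\sum_\sigma\int y_{\theta,\sigma}y_{\theta,\sigma}^\top\,\dif\tilde\nu(\theta).
\]
Let $P$ project onto the span of the $y_{z,\sigma}$ with $z\in Z$. Its rank is at most $2^dk$. Put $j=\lfloor N/2\rfloor$ and $\nu'=\theta_l^j\nu$. Multiplication by $Q=I-P$ removes the contribution of $Z$, and $\nu$ is nonnegative elsewhere. Therefore
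\[
0\preceq Q\sH(a(\nu'))Q\preceq M^jQ\sH(a(\nu))Q .
\]
By \eqref{eq:crude},
\[
\|Q\sH(a(\nu'))Q\|_F\le M^j(R+1)^d\max_{s\in S}|a_s(\nu)|\le C^N\|u_\nu\| .
\]
Lemma~\ref{lem:hankel} places $a(\nu')$ within $C^N\|u_\nu\|$ of a space of dimension at most $Ck$ that does not depend on $\nu$. For $\alpha\in\mathcal B$,
\[
a_\alpha(\nu)=a_{\alpha-j\be_l}(\nu')\sqrt{W(\alpha-j\be_l)/W(\alpha)},
\]
and the square root is at most $(C/N)^{j/2}$ by \eqref{eq:W}. Hence $\sum_{\alpha\in\mathcal B}a_\alpha(\nu)\varphi_\alpha$ is an element of a fixed space of dimension at most $Ck$, plus $\sum_{\alpha\in\mathcal B}b_\alpha\varphi_\alpha$ with $|b_\alpha|\le C^NN^{-j/2}\|u_\nu\|$. Add that space to $V$. As $\|\varphi_\alpha\|\le C^N$ on $\mathcal B$, the block contributes at most $(C/N)^{N/5}$ to $\sum\beta_\alpha\|\varphi_\alpha\|$.

There are $d^2$ blocks, so $\dim V\le Ck$ once $L$ is fixed. For large $L$, the total $\sum_\alpha\beta_\alpha\|\varphi_\alpha\|$ is at most $e^{-N_0}\le(2k)^{-4}$.
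\end{proof}

\subsection{General bounds on the likelihood}

The probabilistic arguments use two geometric properties of $\cU$, for given $n$ and $D\ge1$.

\begin{itemize}
\item[(A$_D$)] There are a space $V$ of dimension at most $D$ and numbers $\beta_\alpha\ge0$ with $\sum\beta_\alpha\|\varphi_\alpha\|\le1$ such that every $u\in\cU$ equals $v+\sum b_\alpha\varphi_\alpha$, with $v\in V$ and $|b_\alpha|\le\beta_\alpha(\|u\|+n^{-1/2})$.
\item[(B$_D$)] There are $u_0\in\cU$ with $\|u_0\|\le D^{-1}n^{-1/2}$ and a space $V$ of dimension $D$ such that $u_0+v\in\cU$ for all $v\in V$ with $\|v\|\le D^2n^{-1/2}$.
\end{itemize}

Write $t_u=\sqrt n\|u\|$ and $\zeta_\delta(u)=\min(u^2,\delta^2)$, and let
\[
Z_\delta(t)=\sup_{u\in\cU:\ t_u\le t}\Big|\sum_i\zeta_\delta(u(X_i))-n\bE_0\zeta_\delta(u)\Big| .
\]

\begin{lemma}\label{lem:upper}
Under (A$_D$), there is a random variable $Y\ge0$ with $\bE Y^2\le(\sqrt D+1)^2$ such that
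\begin{equation}\label{eq:lin}
\Big|\sum_iu(X_i)\Big|\le Y(t_u+1)\qquad\text{for all }u\in\cU .
\end{equation}
Moreover, $\bE Z_\delta(t)\le8\delta(\sqrt D+1)(t+1)$, and Theorem~\ref{thm:main}(1) holds with $D$ in place of $k_n$.
\end{lemma}

\begin{proof}
Let $\mathbb G_n$ be the centered empirical process, $(v_j)$ an orthonormal basis of $V$, and $P_V$ the orthogonal projection onto $V$. Since $u=P_Vu+\sum b_\alpha(\varphi_\alpha-P_V\varphi_\alpha)$, inequality \eqref{eq:lin} holds with
\[
Y=\Big(\sum_j\mathbb G_n(v_j)^2\Big)^{1/2}+\sum_\alpha\beta_\alpha|\mathbb G_n(\varphi_\alpha-P_V\varphi_\alpha)| .
\]
Minkowski's inequality bounds $\bE Y^2$. The same argument applies to $\sum_i\sigma_iu(X_i)$, where the $\sigma_i$ are independent random signs. The function $\zeta_\delta$ is $2\delta$-Lipschitz and vanishes at zero. Symmetrization and contraction \citep[Theorem~4.12]{LT} thus give
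\[
\bE Z_\delta(t)\le8\delta\,\bE\sup_{t_u\le t}\Big|\sum_i\sigma_iu(X_i)\Big|\le8\delta(\sqrt D+1)(t+1).
\]

The summands in $Z_1(t)$ lie in $[0,1]$ and have variance at most $t^2/n$. For such a class, the inequality of \citet{Bou} gives
\[
\bP\big(Z_1(t)>2\bE Z_1(t)+t\sqrt{2y}+2y\big)\le e^{-y},\qquad y>0 .
\]
By Lemma~\ref{lem:tail}, $n\bE_0\zeta_1(u)\ge c_0t_u^2$ for a constant $c_0>0$. If $t^2\ge CD$, then $Z_1(t)\le c_0t^2/8$ with probability at least $1-e^{-ct^2}$. On this event, $\sum_i\zeta_1(u(X_i))\ge c_0t_u^2/2$ whenever $t/2\le t_u\le t$. A union bound over dyadic $t$ shows that
\[
T=\sup\Big\{t_u^2:\ u\in\cU,\ \sum_i\zeta_1(u(X_i))<c_0t_u^2/2\Big\},\qquad\sup\emptyset=0,
\]
satisfies $\bE T\le CD$. Finally, $\log(1+u)\le u-\zeta_1(u)/4$, so for every $u\in\cU$,
\[
\sum_i\log(1+u(X_i))\le Y(t_u+1)-\frac{c_0}8(t_u^2-T)\le C(1+Y^2+T)-\frac{c_0}{16}t_u^2 .\qedhere
\]
\end{proof}

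\begin{lemma}\label{lem:lower}
Under (B$_D$), $\ \bP(L_n\le(1-\eta)D)\le C/(\eta^2D)$ for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
We may assume that $\eta^2D$ is large. Put $R=D^2n^{-1/2}$. Elements of $V$ have mean zero. Since elements of $\cU$ are at least $-1$,
\begin{equation}\label{eq:sup}
|v|\le(1+u_0)\|v\|/R,\qquad v\in V .
\end{equation}
Let $\xi=(\xi_1,\dots,\xi_D)$ be an orthonormal basis of $V$. Then $\|\xi(x)\|_2\le(1+u_0(x))/R$. Splitting at $u_0=1$ and using Lemma~\ref{lem:tail}(1),
\[
\bE_0\|\xi\|_2^4\le4DR^{-2}+CR^{-4}\|u_0\|^2\le Cn/D^3 .
\]
Let $\bar\xi$ and $\hat\Sigma$ be the sample means of $\xi$ and $\xi\xi^\top$, and put $U=n\|\bar\xi\|_2^2$. Then
\[
\bE U=D,\qquad\mathrm{Var}\,U\le2D+n^{-1}\bE_0\|\xi\|_2^4\le CD,\qquad\bE\|\hat\Sigma-I\|_F^2\le CD^{-3}.
\]
So, outside an event of probability at most $C/(\eta^2D)$,
\[
|U-D|\le\frac{\eta D}2,\qquad\|\hat\Sigma-I\|_F\le\frac1D,\qquad\sum_iu_0(X_i)^2\le\frac1D,\qquad\Big|\sum_iu_0(X_i)\Big|\le1 .
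\]
When these bounds hold, $u=u_0+\bar\xi^\top\xi$ belongs to $\cU$, and
\[
\sum_iu(X_i)\ge U-1,\qquad\sum_iu(X_i)^2\le U+C,\qquad\max_i|u(X_i)|\le CD^{-1/2}.
\]
Since $\log(1+u)\ge u-u^2/2-|u|^3$ for $|u|\le1/2$, we get $L_n\ge U-C\sqrt D>(1-\eta)D$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and its corollaries}

We use the theorem of \citet{Ric}: given $j$ integrable functions, some probability measure with at most $j+1$ atoms gives them the same integrals as $g_0$ does. By \eqref{eq:crude} and the multinomial theorem, for $K\ge1$,
\begin{equation}\label{eq:tailsum}
\sum_{\alpha_1+\dots+\alpha_d>K}\ \sup_{g\in\cG}|a_\alpha(g-g_0)|\,\|\varphi_\alpha\|\le C^K/\sqrt{K!}\,.
\end{equation}
Matching the $m_\alpha$ of total degree at most $K$ gives $\eps_k\le C^K/\sqrt{K!}$ for $k=\binom{K+d}d+1$. Hence $k_n$ is finite, and
\begin{equation}\label{eq:kmax}
k_n\le C(\log n/\log\log n)^d,\qquad n\ge3 .
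\end{equation}

\begin{lemma}\label{lem:double}
There is an integer $A\le C$ such that $\eps_{Ak}\le k^{-4}\eps_k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $g_1\in\cG_k$ and $u_1=u_{g_1-g_0}$. Take $V$ from Proposition~\ref{pro:key} for the support of $g_1$, and enlarge it to contain $u_1$. Apply Richter's theorem to the bounded functions $\theta\mapsto\int vp_\theta\,\dif\mu$, with $v$ in a basis of $V$. This gives $g\in\cG_{Ak}$ such that $u=u_{g-g_0}$ is orthogonal to $V$. The proposition, applied to $g-g_1$, yields
\[
\|u\|=\mathrm{dist}(u-u_1,V)\le(2k)^{-4}(\|u\|+\|u_1\|).
\]
Thus $\|u\|\le k^{-4}\|u_1\|$. Take the infimum over $g_1$.
\end{proof}

\begin{lemma}\label{lem:AB}
Property (A$_D$) holds for some $D\le Ck_n$. If $k_n\ge C$, then (B$_D$) holds for some $D\in[ck_n,k_n]$.
\end{lemma}

\begin{proof}
Write $k=k_n$. Choose $g_1\in\cG_k$ with $\|u_{g_1-g_0}\|\le2n^{-1/2}$. Apply Proposition~\ref{pro:key} to the differences $g-g_1$, and add $u_{g_1-g_0}$ to $V$. This proves the first statement.

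For the second, let $D=\lfloor(k-1)/A\rfloor-1$, so that $A(D+1)<k$. Lemma~\ref{lem:double} gives
\[
\eps_{D+1}\ge D^4\eps_{A(D+1)}\ge D^4n^{-1/2}.
\]
It also gives $g_1=\sum_{j\le N}w_j\delta_{z_j}$, with $N\le Ak$ and $w_j>0$, such that $u_0=u_{g_1-g_0}$ has norm at most $2k^{-4}n^{-1/2}$. On the hyperplane $\{t\in\bR^N:\sum w_jt_j=0\}$, define
\[
\Phi t=\sum_jw_jt_j\,p_{z_j}/f_0 .
\]
If all $t_j\ge-1$, then $u_0+\Phi t$ is the element of $\cU$ given by the weights $w_j(1+t_j)$. Let $s$ be the $D$th largest singular value of $\Phi$, or zero if there are fewer than $D$.

Consider the $t$ in the hyperplane that satisfy $t_j\ge-1$ for all $j$, have $\sum t_j=0$, and are orthogonal to the first $D-1$ right singular vectors. They form a nonempty compact polytope, defined by the inequalities and at most $D+1$ equations. At a vertex, all but at most $D+1$ coordinates equal $-1$, so the corresponding measure is in $\cG_{D+1}$. Moreover $\|t\|_2\le N$. Therefore
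\[
\eps_{D+1}\le\|u_0\|+Ns,
\]
and $s\ge D^2n^{-1/2}$ for large $k$. The image under $\Phi$ of the unit ball contains a centered $D$-dimensional ball of radius $s$. This is (B$_D$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $k=k_n$. Part 1 follows from Lemmas~\ref{lem:upper} and~\ref{lem:AB}.

In part 2 we may assume $k\ge C$. Its first bound follows from Lemmas~\ref{lem:lower} and~\ref{lem:AB}. Put $\hat t^2=n\chi^2(f_{\hat g},f_0)$. On $\{L_n>ck\}$, the inequality $\log(1+u)\le u$ and \eqref{eq:lin} give $ck/4\le Y(\hat t+1)$. If also $\hat t^2\le\delta k$, then $Y^2\ge ck^2/(\delta k+1)$. Since $\bE Y^2\le Ck$, Markov's inequality gives the second bound.

The first two comparisons in \eqref{eq:oracle} follow from parts 1 and 2. For the last, the minimum is at most $k_n+1$. Conversely, given $j\ge1$, let $t=\lceil j+n\eps_j^2\rceil$. Then $n\eps_{At}^2\le t^{-8}n\eps_j^2\le1$, so $k_n\le At$.
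\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Parts 1 and 3 follow from Theorem~\ref{thm:main}(1), using $k_n\le J$ and \eqref{eq:kmax} respectively. If $\eps_k=0$, then by \eqref{eq:crude} and weak compactness some measure on $[0,M]^d$ with at most $k$ atoms has the same moments as $\tilde g_0$. This forces $g_0\in\cG_k$. Thus $k_n\to\infty$ when $g_0$ is not finitely discrete, and part 2 follows from Theorem~\ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Choose $g_1\in\cG_{k_n}$ with $n\chi^2(f_{g_1},f_0)\le4$. For $g\in\mathcal N$, Lemma~\ref{lem:tail} applied at $g$ and the triangle inequality for $H$ give $n\chi^2(f_{g_1},f_g)\le Ck_n$. The upper bound now follows from \eqref{eq:oracle} at $g$.

For the lower bound, take $u_0,V,D$ from (B$_D$) in Lemma~\ref{lem:AB}, and let $r=\frac14\sqrt{D/n}$. By volume comparison, the ball of radius $r$ in $V$ contains $2^D$ points $v_j$ at mutual distance at least $r/2$. The mixtures $f_j=(1+u_0+v_j)f_0$ satisfy $n\chi^2(f_j,f_0)\le D/4$, so their mixing distributions lie in $\mathcal N$. By \eqref{eq:sup}, $f_j\le4f_0$ on $\{u_0\le1\}$, and
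\[
\bE_0(v_i-v_j)^2\ind_{\{u_0>1\}}\le4D^{-6}\|v_i-v_j\|^2 .
\]
Hence $H^2(f_i,f_j)\ge cr^2$ for $i\ne j$. The Kullback--Leibler divergence is at most $\chi^2$. By Fano's inequality, any test among the $f_j$ errs with average probability at least $1-(D/4+\log2)/(D\log2)\ge1/2$. The lower bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Here $g_0$ is fixed, and constants may depend on it. In both cases $D_n\to\infty$, and $D_n/n\to0$ by \eqref{eq:kmax}.

\begin{lemma}\label{lem:sandwich}
Suppose that, for every $\eta>0$ and all large $n$, (A$_D$) holds for some $D\le(1+\eta)D_n$ and (B$_D$) holds for some $D\ge(1-\eta)D_n$. Then the conclusion of Theorem~\ref{thm:sharp} holds.
\end{lemma}

\begin{proof}
Let $\eta\to0$ slowly with $n$. Lemma~\ref{lem:lower} gives $L_n\ge D_n-o_\bP(D_n)$. Put $\hat u=u_{\hat g-g_0}$ and $\hat t=t_{\hat u}$. Lemma~\ref{lem:upper} gives $\bE Y^2\le(1+o(1))D_n$ and $\hat t^2=O_\bP(D_n)$.

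For $\delta\in(0,1/2)$ we have $u-\log(1+u)\ge(\frac12-\delta)\zeta_\delta(u)$. On $\{\hat t^2\le KD_n\}$, with $K\ge1$ fixed, Lemma~\ref{lem:tail}(2) gives
\[
\sum_i\zeta_\delta(\hat u(X_i))\ge(1-o(1))\hat t^2-Z_\delta(\sqrt{KD_n}).
\]
The last term has mean at most $C\delta\sqrt KD_n$. Choosing $K$ large and then $\delta$ small, and using \eqref{eq:lin}, we conclude that
\[
L_n\le2Y\hat t-\hat t^2+o_\bP(D_n)=Y^2-(Y-\hat t)^2+o_\bP(D_n).
\]
In particular $Y^2\ge D_n-o_\bP(D_n)$. With the bound on $\bE Y^2$, this forces $Y^2/D_n\to1$ in probability. The display then gives $L_n/D_n\to1$ and $(Y-\hat t)^2=o_\bP(D_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Fix $\eta\in(0,1)$ and let $K_\pm=\lfloor(1\pm\eta)\log n/\log\log n\rfloor$. Then $K_\pm!=n^{1\pm\eta+o(1)}$ and $C^{K_\pm}=n^{o(1)}$. By \eqref{eq:tailsum}, (A$_D$) holds for large $n$ with $D=\binom{K_++d}d$.

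For (B$_D$) we perturb $g_0$ by polynomials, as \citet{ZV} do for a fixed degree. Choose $\gamma>0$ and $B\subseteq\Theta$ of positive volume with $g_0\ge\gamma\,\mathrm{Leb}|_B$. Let $q$ have total degree at most $K=K_-$, with $\int_Bq=0$, and put $\nu=q\,\mathrm{Leb}|_B$. The Remez inequality of \citet{BG} states that, for Borel $B'\subseteq[0,M]^d$ of positive volume,
\[
\sup_{[0,M]^d}|q|\le\big(4dM^d/\mathrm{Leb}(B')\big)^K\sup_{B'}|q| .
\]
Apply it to the part of $B$ where $q^2$ is at most twice its average over $B$. Together with the standard bound $|q|_1\le C^K\sup_{[0,1]^d}|q|$ and \eqref{eq:crude}, it gives
\[
|q|_1^2\le C^K\int q\,\dif\tilde\nu\le C^K\sqrt{K!}\,|q|_1\,\|u_\nu\| .
\]
So $q\mapsto u_\nu$ is injective, and $\sup_B|q|\le n^{(1-\eta)/2+o(1)}\|u_\nu\|$. Let $D=\binom{K+d}d-1$. For large $n$, the bound $\|u_\nu\|\le D^2n^{-1/2}$ implies $|q|\le\gamma$ on $B$, and hence $g_0+\nu\in\cG$. This is (B$_D$) with $u_0=0$. Since $\binom{K_\pm+d}d\sim(1\pm\eta)^dD_n$, Lemma~\ref{lem:sandwich} applies.
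\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Write $k=k_n\to\infty$ and fix $\eta\in(0,1)$. Choose $g_1\in\cG_k$ with $\|u_{g_1-g_0}\|\le2n^{-1/2}$, and apply \eqref{eq:high} to the differences $g-g_1$. We have
\[
\sum_{j>2k(1+\eta)}C^{k+j}\sqrt{(2k)!/j!}\to0 .
\]
Hence (A$_D$) holds with $D=2k(1+\eta)+2$, where $V$ is spanned by $u_{g_1-g_0}$ and the $\varphi_j$ with $j\le2k(1+\eta)$. It remains to prove (B$_D$) for $D=\lfloor2h(1-\eta)\rfloor$, where $h=k-2$.

\emph{Step 1: attainable moments.} Let $\lambda$ be the minimum of $\int q\,\dif\tilde g_0$ over polynomials $q$ of degree at most $2h$ that are nonnegative on $\Theta$ and have $|q|_1=1$. Let $q_*$ be a minimizer. Since $g_0$ has infinite support, $\lambda>0$.

The vectors $(m_j(g))_{j\le2h}$ of finite nonnegative measures $g$ on $\Theta$ form a convex cone, whose dual consists of the polynomials nonnegative on $\Theta$. If all $|y_j|<\lambda$, then $(m_j(g_0)+y_j)_{j\le2h}$ is strictly positive on every nonzero dual element, so it is interior to the cone. Thus some $g\ge0$ has $m_j(g-g_0)=y_j$ for $0\le j\le2h$.

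For any such $g$, $\int q_*\,\dif(\tilde g+\tilde g_0)\le3\lambda$. Factor $q_*=\kappa\,\omega\prod_{|z|>2M}(1-t/z)$, where $\kappa$ is a scalar and $\omega$ is monic with roots of modulus at most $2M$. Since $|q_*|_1=1$, we have $|\kappa|\ge c^h$, and so $q_*\ge c^h|\omega|$ on $\Theta$. By \eqref{eq:div},
\begin{equation}\label{eq:rest}
\sum_{j>2h}|a_j(g-g_0)|\,\|\varphi_j\|\le C^h\lambda/\sqrt{(2h)!}\,.
\end{equation}
The measure $g$ need not have mass one. However, if $w=u_{g-g_0}$ has $\|w\|\le1/2$, then normalizing $g$ gives
\begin{equation}\label{eq:norm}
\frac{w-\bE_0w}{1+\bE_0w}\in\cU,\quad\text{of norm at most }2\|w\| .
\end{equation}

\emph{Step 2: a lower bound on $\lambda$.} Gauss quadrature for $\tilde g_0$ gives $g\ge0$, with $h+1$ atoms in the interval $\Theta$, such that $m_j(g-g_0)=0$ for $j\le2h$. Since $\eps_{h+1}>n^{-1/2}$, \eqref{eq:rest} and \eqref{eq:norm} imply
\[
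\lambda\ge c^h\sqrt{(2h)!/n}\,.
\]

\emph{Step 3: the ball.} Choose orthonormal mean-zero functions $v_1,\dots,v_D$ in the span of $\varphi_0,\dots,\varphi_D$. Write $v_i=\sum_{j\le D}a_{ij}\varphi_j$. By Lemma~\ref{lem:exp}, $|a_{ij}|\sqrt{W(j)}\le B:=C^h\sqrt{D!}$. Put $\rho=\lambda/(2B)$. Apply Step~1 with $y_j=\pm\rho a_{ij}\sqrt{W(j)}$ for $j\le D$ and $y_j=0$ for $D<j\le2h$. By \eqref{eq:rest} and Step~2, we obtain $g\ge0$ with
\[
\|u_{g-g_0}\mp\rho v_i\|\le\gamma\rho,\qquad\rho\ge\frac1{\gamma\sqrt n},\qquad\text{where }\gamma=C^h\sqrt{D!/(2h)!}\,.
\]
The number $\gamma$ tends to zero faster than any power of $1/k$.

Let $R=2D^3n^{-1/2}$. Then $R\to0$, and $R\le\rho$ for large $n$. Replace $g$ by $g_0+(R/\rho)(g-g_0)\ge0$ and normalize as in \eqref{eq:norm}. This gives $u_i^\pm\in\cU$ within $2\gamma R$ of $\pm Rv_i$. The average $u_0$ of these $2D$ functions has norm at most $2\gamma R\le D^{-1}n^{-1/2}$. By convexity,
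\[
u_0+\frac1{2D}\sum_it_i(u_i^+-u_i^-)\in\cU\qquad\text{whenever }\|t\|_2\le1 .
\]
The linear map of $t$ in this display has least singular value at least $(R/D)(1-2\gamma\sqrt D)\ge D^2n^{-1/2}$. This proves (B$_D$), and Lemma~\ref{lem:sandwich} completes the proof.
\end{proof}

\end{document}
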